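\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{When $E$-cohomology is Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $E$-symplectic form determines a Poisson structure and a map from $E$-cohomology to Poisson cohomology. We classify the holomorphic $E$-symplectic manifolds, and more generally the holomorphic symplectic Lie algebroids, for which this map is locally an isomorphism. They are exactly those which are locally products of $b$-symplectic manifolds. On any other $E$-symplectic manifold the map fails to be onto in degree one or two, along a subvariety of codimension at most two. On the way we prove Faber's conjecture: a free divisor with radical Jacobian ideal has normal crossings. We give applications to the smooth Poisson cohomology of $c$-symplectic manifolds and of a class of real-analytic $E$-symplectic manifolds.
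\end{abstract}

\maketitle

\section{Introduction}

$E$-symplectic manifolds were introduced by Miranda and Scott \cite{MS} as a class of the symplectic Lie algebroids of Nest and Tsygan \cite{NT}. They carry two cohomologies. $E$-cohomology is the one to which Moser's path method applies, while Poisson cohomology governs all the symmetries and deformations of the bracket. The two agree for $b$-symplectic manifolds, and \cite{MS} ends with an example in which they differ. In this paper we determine when they agree, in the holomorphic category and with no assumption on the singularities of $E$. Manifolds are connected and complex unless we say otherwise.

\begin{definition}
An \textbf{$E$-manifold} is a manifold $X$ with a locally free subsheaf $E\subseteq T_X$ closed under the Lie bracket. It is a Lie algebroid, and we write $\rho$ for its anchor. An \textbf{$E$-symplectic form} is a closed nondegenerate section $\omega$ of $\wedge^2E^*$. Its inverse $\pi\in\wedge^2E$ is a Poisson bivector, and $\omega$ identifies the complex of $E$-forms with $(\wedge^\bullet E,[\pi,\cdot\,])$. The \textbf{comparison map} is the inclusion of complexes of sheaves
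\[
\kappa:(\wedge^\bullet E,[\pi,\cdot\,])\longrightarrow \fX^\bullet:=(\wedge^\bullet T_X,[\pi,\cdot\,]).
\]
The \textbf{degeneracy locus} $D$ is the set where $\pi$ is not invertible. The \textbf{isotropy algebra} at $p$ is $\fh_p=\ker\pi^\sharp_p\subseteq T_p^*X$, with bracket $[d_pg,d_ph]=d_p\{g,h\}$. It is \textbf{unimodular} if $\tr\ad\xi=0$ for all $\xi\in\fh_p$.
\end{definition}

We ask when $\kappa$ is a quasi-isomorphism, that is, when it identifies $E$-cohomology with Poisson cohomology on every open set. The following examples show what is known.

\begin{description}
\item[$b$-manifolds, $b^k$-manifolds] If $E$ consists of the vector fields tangent to a smooth hypersurface, then $\kappa$ is a quasi-isomorphism \cite{GMP,MO}. With tangency of higher order, Poisson cohomology is larger \cite{La2}.
\item[$c$-manifolds] Here $E$ consists of the vector fields tangent to a hypersurface with normal crossings. Poisson cohomology has been computed for large classes of such forms by Ran \cite{Ran}, Lanius \cite{La1}, and Matviichuk, Pym and Schedler \cite{MPS}. The answer depends on the double residues of $\omega$.
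\item[Elliptic singularities] The example of \cite{MS} is $(x^2+y^2)\partial_x\wedge\partial_y$ on $\mathbb R^2$. Its Poisson cohomology has one extra class in degree two.
\item[Free divisors] A reduced hypersurface $D$ is \textbf{free} if the sheaf $T_X(-\log D)$ of vector fields tangent to it is locally free \cite{Sa}. Plane curves, reflection arrangements and their discriminants are free. Up to a smooth factor, every free divisor is the degeneracy locus of an $E$-symplectic form (Example \ref{ex:cotangent}).
\end{description}

Our main result, Theorem \ref{thm:main}, is that $\kappa$ is a quasi-isomorphism \emph{if and only if} every point has coordinates in which $E$ consists of the vector fields tangent to $\{x_1\cdots x_k=0\}$ and
\begin{equation}\label{eq:model}
\pi=\sum_{i=1}^k x_i\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial y_i}+\sum_{i=k+1}^n\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial y_i}.
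\end{equation}
This normal form already follows if $\kappa$ is onto in degrees one and two outside codimension three. It is also equivalent to a pointwise condition: no nonzero isotropy algebra is unimodular.

The leaves with unimodular isotropy are the \emph{characteristic leaves} of \cite{MPS}. We take from that paper, and from Pym and Schedler \cite{PS}, the idea of using them to locate Poisson cohomology. Their study gives us control of $D$ only up to codimension two. To reach the deeper strata we prove Theorem \ref{thm:faber}: \emph{a free divisor with normal crossings outside codimension three has normal crossings everywhere}. This was conjectured by Faber \cite{Fa}, in response to Hauser's problem of recognizing normal crossings from the Jacobian ideal. She proved it when the normalization is Gorenstein, and Granger and Schulze \cite{GS} proved it for locally quasihomogeneous divisors.

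The setting of \cite{MS} is smooth. There we settle the comparison for all $c$-symplectic manifolds, and for the real-analytic $E$-symplectic manifolds whose degeneracy locus has enough real points. We do not obtain a classification for arbitrary smooth $E$.

\textbf{Organization of this paper:}
In Section \ref{sec:product} we use the path method to recognize the model \eqref{eq:model}, and compare its two cohomologies. In Section \ref{sec:faber} we prove Faber's conjecture. In Section \ref{sec:main} we prove the main theorem, extend it to symplectic Lie algebroids, and give the applications to real manifolds.

\section{Products of $b$-symplectic manifolds}\label{sec:product}

This section holds in the holomorphic, real-analytic and smooth categories. Its results are essentially known (see \cite{GMP,La1,MO,Ran}), and we include short proofs.

\begin{definition}
An $E$-symplectic manifold is of \textbf{product type} if it has the form \eqref{eq:model} near each point, with $E$ the sheaf of vector fields tangent to $\{x_1\cdots x_k=0\}$. The number $k$ depends on the point.
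\end{definition}

Near a point of a $c$-manifold there are coordinates $(x_1,\dots,x_k,s_1,\dots,s_l)$ in which $E$ has the frame $e_i=x_i\partial_{x_i}$, $\partial_{s_j}$. The \textbf{double residues} of a $c$-symplectic form are the functions
\[
c_{ij}=\omega(e_i,e_j)\big|_{\{x_i=x_j=0\}}.
\]

\begin{lemma}\label{lem:residue}
The double residues are locally constant. If $c_{ij}\neq0$ and $p$ lies on the branches $\{x_i=0\}$, $\{x_j=0\}$ and on no others, then $\fh_p$ is abelian of dimension two.
\end{lemma}

\begin{proof}
For a member $v$ of the frame, the equation $d\omega(v,e_i,e_j)=0$ gives $v(c_{ij})=0$. These $v$ span the tangent space of $\{x_i=x_j=0\}$ on a dense set, which proves the first claim. At $p$, the kernel of $\rho$ is the symplectic plane spanned by $e_i,e_j$. So the image of $\pi_p^\sharp$, which is $\rho((\ker\rho_p)^\omega)$, equals the image of $\rho_p$. Hence $\fh_p$ is spanned by $dx_i,dx_j$. It is abelian because $x_ix_j$ divides $\{x_i,x_j\}$.
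\end{proof}

\begin{proposition}\label{prop:moser}
A $c$-symplectic manifold whose double residues vanish is of product type.
\end{proposition}

\begin{proof}
Center the coordinates at $p$. The vectors $e_1,\dots,e_k$ span an isotropic subspace of the fiber of $E$ at $p$, so they are part of a symplectic basis. Change the $s_j$ linearly, and replace $x_i$ by $x_i\exp(\ell_i(s))$ with $\ell_i$ linear, so that the other vectors of this basis become the $\partial_{s_j}$. Then $\omega$ agrees at $p$ with a form $\omega_0$ inverse to \eqref{eq:model}. The closed $c$-form $\eta=\omega-\omega_0$ vanishes at $p$.

The homotopy formula for $(x,s)\mapsto(x,ts)$ gives $\eta=\eta_0+d\mu_1$, where $\mu_1$ vanishes at $p$ and
\[
\eta_0=\sum_{i<j} g_{ij}(x)\,\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j},\qquad g_{ij}(0)=0 .
\]
Let $r_t(x)=tx$. Then $\eta_0=d\mu_2$, where $\mu_2=\int_0^1 r_t^*(\iota_{e_1+\dots+e_k}\eta_0)\,dt/t$. Since $g_{ij}(0)=0$, this integral defines a $c$-form vanishing at $p$. Define sections $v_t$ of $E$ near $p$ by $\iota_{v_t}(\omega_0+t\eta)=-\mu_1-\mu_2$. They vanish at $p$, so their flow exists near $p$ up to time one. It preserves $E$ and pulls $\omega$ back to $\omega_0$.
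\end{proof}

\begin{proposition}\label{prop:product}
On a manifold of product type, $\kappa$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
In the model, let $E_j$ be the sheaf of vector fields tangent to $\{x_1\cdots x_j=0\}$, so that $E_0=T_X$ and $E_k=E$. Each $\wedge^\bullet E_j$ is a subcomplex of $\fX^\bullet$. Contraction with $dy_j$ preserves all these subcomplexes. Its anticommutator with $[\pi,\cdot\,]$ is, up to sign, the Lie derivative along the Hamiltonian vector field $x_j\partial_{x_j}$. This Lie derivative acts as $-1$ on $\wedge^\bullet E_{j-1}/\wedge^\bullet E_j$. So each of these quotients is acyclic.
\end{proof}

\section{A characterization of $c$-manifolds}\label{sec:faber}

For a normal analytic space $Y$ of dimension $d$, let $K_Y$ be the canonical sheaf. Its sections are the holomorphic $d$-forms on the smooth part of $Y$. The following lemma rests on a classical property of the trace; see \cite{KW} for the relation between traces and differential forms.

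\begin{lemma}\label{lem:trace}
Let $(Y,q)$ be a normal Cohen--Macaulay germ with maximal ideal $\fm$, and let $x=(x_1,\dots,x_d):(Y,q)\to(\C^d,0)$ be a finite map, where $d=\dim Y$. If $dx_1\wedge\dots\wedge dx_d\notin\fm K_{Y,q}$, then $x$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $R=\cO_{Y,q}$, $A=\C\{x_1,\dots,x_d\}$ and $dx=dx_1\wedge\dots\wedge dx_d$. Since $R$ is Cohen--Macaulay, it is a free $A$-module, say of rank $e$. Duality for finite maps gives an isomorphism of $R$-modules
\[
K_{Y,q}\cong\Hom_A(R,A),\qquad \eta\mapsto\big(g\mapsto\Tr(g\eta/dx)\big),
\]
which takes $dx$ to $\Tr_{R/A}$. Let $\overline R=R/(x_1,\dots,x_d)$, a local algebra of dimension $e$. Modulo $(x_1,\dots,x_d)$, the module $K_{Y,q}$ becomes $\Hom_\C(\overline R,\C)$ and $dx$ becomes $\Tr_{\overline R/\C}$.

The submodule $\fm\Hom_\C(\overline R,\C)$ consists of the functionals that vanish on the socle $\{g\in\overline R:\fm g=0\}$. If $e>1$, the socle consists of nilpotent elements, and these have trace zero. Then $dx\in\fm K_{Y,q}$, contrary to the hypothesis. So $e=1$ and $R=A$.
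\end{proof}

\begin{theorem}[\textbf{Faber's conjecture}]\label{thm:faber}
Let $D\subset X$ be a free divisor which has normal crossings outside an analytic subset $B$ of codimension at least three in $X$. Then $D$ has normal crossings.
\end{theorem}

\begin{proof}
We work near a point $p\in D$. Let $m=\dim X$, and let $\nu:Y\to D$ be the normalization. Consider the pullback of forms
\begin{equation}\label{eq:pullback}
\Omega^{m-1}_X\longrightarrow\nu_*K_Y .
\end{equation}
We first show that this map is onto and that $Y$ is Cohen--Macaulay. These two facts are a form of the duality of Granger and Schulze \cite{GS}.

Let $\mu$ be a local volume form. The pullback of $\iota_v\mu$ vanishes exactly when $v$ is tangent to $D$. So the image $\mathcal J$ of \eqref{eq:pullback} is isomorphic to $T_X/T_X(-\log D)$. Since $D$ is free, $\mathcal J$ has a free resolution of length one over $\cO_X$, and is therefore a maximal Cohen--Macaulay $\cO_D$-module. In particular its sections extend across $B$.

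At a normal crossing $\{x_1\cdots x_k=0\}$, the form $\iota_{\partial_{x_i}}\mu$ restricts to a volume form on the $i$-th branch and to zero on the others. Hence $\mathcal J=\nu_*K_Y$ outside $B$. As $\nu_*K_Y$ is torsion-free, the two sheaves are equal, and \eqref{eq:pullback} is onto.

The hypersurface $D$ is Gorenstein, $\nu_*\cO_Y$ is a reflexive $\cO_D$-module, and locally $\nu_*K_Y\cong\mathcal{H}om_{\cO_D}(\nu_*\cO_Y,\cO_D)$. So $\nu_*\cO_Y$ is the dual of $\mathcal J$. Over a Gorenstein ring the dual of a maximal Cohen--Macaulay module is maximal Cohen--Macaulay \cite[Theorem 3.3.10]{BH}. Thus $Y$ is Cohen--Macaulay.

Now choose coordinates $x_1,\dots,x_m$ centered at $p$ such that $D$ contains no coordinate axis. Any $m-1$ of them define a finite map on $(D,p)$. Let $q\in\nu^{-1}(p)$. Because \eqref{eq:pullback} is onto, the forms $dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_m$ generate $K_{Y,q}$. By Nakayama's lemma, one of them is not in $\fm_qK_{Y,q}$. By Lemma \ref{lem:trace}, the corresponding $m-1$ functions are coordinates on $(Y,q)$. So the branch of $D$ determined by $q$ is a graph.

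All the branches $D_1,\dots,D_k$ of $D$ at $p$ are therefore smooth. On the fibers at $p$, the map \eqref{eq:pullback} is identified by $\mu$ with
\[
T_pX\longrightarrow\bigoplus_{i=1}^kT_pX/T_pD_i .
\]
This map is onto, so the branches are in general position.
\end{proof}

For a reduced hypersurface $D=\{f=0\}$, the \textbf{Jacobian subspace} is the analytic subspace defined by $f$ and its partial derivatives.

\begin{corollary}[\textbf{Recognition of $c$-manifolds}]\label{cor:hauser}
For a reduced hypersurface $D\subset X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $D$ has normal crossings.
\item The Jacobian subspace is empty, or reduced and Cohen--Macaulay of codimension two in $X$.
\item $D$ is free, and the residues of logarithmic $1$-forms are holomorphic on its normalization.
\item $D$ is free, and the local fundamental groups of $X\setminus D$ are abelian.
\end{enumerate}
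\end{corollary}

\begin{proof}
That (i) implies the other conditions is a computation in coordinates. A reduced hypersurface is free exactly when its Jacobian subspace is empty or Cohen--Macaulay of codimension two \cite{Al}. Under (ii), let $I$ be the ideal of this subspace at one of its smooth points. Then $f\in I^2$ and the partial derivatives of $f$ generate $I$. So the transverse Hessian of $f$ is nondegenerate, and $D$ has a normal crossing there. By \cite{Sa,LS,GS}, the second half of (iii) and the second half of (iv) are each equivalent to $D$ having normal crossings outside codimension three in $X$. In every case Theorem \ref{thm:faber} applies.
\end{proof}

\begin{remark}
The Mazzeo--Melrose formula of \cite{MS} is proved by taking residues on the manifold that parametrizes the singular hypersurface. By (iii), $c$-manifolds are the only free divisors for which the residues of $1$-forms have no poles there. Freeness is needed in Theorem \ref{thm:faber}, as the Whitney umbrella $\{x^2=y^2z\}$ shows.
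\end{remark}

\section{$E$-cohomology and Poisson cohomology}\label{sec:main}

\subsection{The principal strata}\label{ss:strata}

Let $(X,E,\omega)$ be $E$-symplectic. Until Subsection \ref{ss:theorem} we assume that $E$ has rank $\dim X=2n$. Locally $\pi^n=f\,\partial_1\wedge\dots\wedge\partial_{2n}$, where $f$ is a unit times $\det\rho$, and $D=\{f=0\}$. The flows of sections of $E$ preserve $E$, and hence $D$. If $f$ is reduced, then Saito's criterion \cite{Sa} shows that $E=T_X(-\log D)$, so $D$ is free.

\begin{definition}
A \textbf{principal stratum} is an irreducible component of $D$, or an irreducible component of codimension two in $X$ of the singular set $\Sing D$ of the reduced hypersurface. A principal stratum $Z$ is \textbf{unimodular} if $\fh_p$ is unimodular for generic $p\in Z$.
\end{definition}

The smooth points of $Z$ at which $\pi|_Z$ has maximal rank form a connected dense open set, over which the $\fh_p$ form a holomorphic family of Lie algebras. So either all members of this family are unimodular, or the generic one is not.

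Let $p$ be a generic point of a principal stratum $Z$ of codimension $c$. By Weinstein's splitting theorem \cite{We}, near $p$ we have $X=S\times N$ and $\pi=\pi_S+\pi_N$, with $\pi_S$ symplectic and $\pi_N(p)=0$. The Darboux coordinate fields of $S$ are Hamiltonian. So they lie in $E$, and they preserve $E$ and $Z$. It follows that
\[
Z=S\times Z_N,\qquad E=T_S\oplus E_N,
\]
where $E_N$ is pulled back from $N$ and $\pi_N$ is a nondegenerate section of $\wedge^2E_N$. We may regard $f$ as a function on $N$. Since the rank of $\pi$ is constant along $Z$, the bivector $\pi_N$ vanishes on $Z_N$.

Choose coordinates $(x_1,\dots,x_c,t)$ on $N$ such that $Z_N$ has ideal $I=(x_1,\dots,x_c)$. For a vector field $v$ tangent to $Z_N$, define its \textbf{normal part} by
\[
A_v=\big(\partial v(x_i)/\partial x_j\big)\big|_{Z_N}.
\]
The Hamiltonian vector field $v=\{g,\cdot\,\}$ of a function $g$ on $N$ vanishes on $Z_N$ and preserves $\pi^n$. Hence
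\begin{equation}\label{eq:traces}
v(f)=(\dv v)f,\qquad \dv v(q)=\tr A_v(q)=\tr\ad(d_qg)\quad\text{for }q\in Z_N .
\end{equation}

\begin{lemma}\label{lem:node}
Suppose that $c=2$ and $f$ is reduced. Let $v$ be a vector field on $N$ which vanishes on $Z_N$ and satisfies $v(f)=\lambda f$. Suppose that at some $q\in Z_N$ the eigenvalues $a,b$ of $A_v(q)$ are not both zero, and that $a+b=\lambda(q)$ or $a+b=0$. Then $D$ has normal crossings at the generic point of $Z$.
\end{lemma}

\begin{proof}
We have $f\in I^2$. By the Morse lemma with parameters, it suffices to show that the discriminant of the quadratic part of $f$ along $Z_N$ is not identically zero. This can be checked in the ring of formal power series at $q$, where $f$ is still reduced.

The semisimple part $v_s$ in the Jordan decomposition of $v$ preserves every ideal that $v$ preserves, in particular $I$ and $(f)$. It acts as zero modulo $I$. So after a formal change of coordinates preserving $I$, and after multiplying $f$ by a unit, we have
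\[
v_s=ax_1\partial_{x_1}+bx_2\partial_{x_2},\qquad v_s(f)=\lambda(q)f .
\]
Write $f=\sum f_{ij}(t)x_1^ix_2^j$. The pairs $(i,j)$ that occur satisfy $i+j\geq2$ and $ai+bj=\lambda(q)$.

If $a+b=0$, then $i-j$ is the same for all these pairs. It is zero, since otherwise $x_1^2$ or $x_2^2$ would divide $f$. So $\lambda(q)=a+b$ in both cases of the hypothesis, and
\begin{equation}\label{eq:weights}
a(i-1)+b(j-1)=0 .
\end{equation}

If $a=b$, then $f$ is a quadratic form in $x_1,x_2$ with coefficients in $\C[[t]]$. Its discriminant is nonzero because it is reduced.

If $a\neq b$, then $f_{20}=f_{02}=0$, and we must show that $f_{11}\neq0$. Otherwise all pairs that occur have $i+j>2$. By \eqref{eq:weights}, the vectors $(i-1,j-1)$ are then positive multiples of a single vector, which has a positive coordinate. Again $x_1^2$ or $x_2^2$ would divide $f$.
\end{proof}

\begin{proposition}\label{prop:nonunimodular}
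If no principal stratum of codimension one is unimodular, then $f$ is reduced. If no principal stratum at all is unimodular, then $(X,E,\omega)$ is of product type.
\end{proposition}

\begin{proof}
Let $p$ be a generic point of a principal stratum $Z$ which is not unimodular. By \eqref{eq:traces} there is a Hamiltonian vector field $v$ on $N$ with $v(f)=\lambda f$ and $\lambda(p)=\tr A_v(p)\neq0$.

If $c=1$, then $f=x_1^ku$ with $u$ a unit. Since $v(p)=0$, we get $\lambda(p)=k\tr A_v(p)$. Hence $k=1$, which proves the first claim.

Under the second hypothesis we thus have $E=T_X(-\log D)$ with $D$ free. By Lemma \ref{lem:node}, $D$ has normal crossings at the generic point of each principal stratum of codimension two. By Theorem \ref{thm:faber}, it has normal crossings everywhere. The double residues vanish by Lemma \ref{lem:residue}, since abelian Lie algebras are unimodular. Proposition \ref{prop:moser} completes the proof.
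\end{proof}

\subsection{The classes carried by a unimodular stratum}

We write $\cH^k$ for the cohomology sheaves of a complex. Unimodular isotropy always produces a class in the top transverse degree.

\begin{lemma}\label{lem:top}
On any holomorphic or smooth $E$-symplectic manifold, suppose that $\fh_p$ is unimodular of dimension $d>0$. Then $\kappa$ is not onto on the stalk of $\cH^d$ at $p$.
\end{lemma}

\begin{proof}
Restricting a multivector to $\fh_p\subseteq T_p^*X$ defines a chain map from $\fX^\bullet_p$ to the Chevalley--Eilenberg complex $\wedge^\bullet\fh_p^*$. In a splitting $X=S\times N$ at $p$, with coordinates $z_1,\dots,z_d$ on $N$, the multivector $\partial_{z_1}\wedge\dots\wedge\partial_{z_d}$ is a cocycle. It restricts to a generator of $\wedge^d\fh_p^*$, which is not exact because $\fh_p$ is unimodular.

The rank of $E$ is at most $\dim X$ and $\pi_p$ is degenerate, so $\rho_p$ is not onto. A nonzero covector that annihilates its image lies in $\fh_p$. Hence every section of $\wedge^dE$ restricts to zero.
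\end{proof}

The degree $d$ can be large, even on a stratum of codimension one. To find classes of low degree we use Casimirs supported on the stratum.

For a submanifold $Z=\{x_1=\dots=x_c=0\}$, the local cohomology sheaves $\cH^k_Z(\cO_X)$ vanish for $k\ne c$. Functions and vector fields act on $\mathcal B_Z=\cH^c_Z(\cO_X)$. This sheaf contains the polar parts
\begin{equation}\label{eq:tails}
\sum_{\alpha_1,\dots,\alpha_c\geq1}u_\alpha\,x_1^{-\alpha_1}\cdots x_c^{-\alpha_c},
\end{equation}
where the sum is finite and the $u_\alpha$ are functions of the remaining coordinates. One computes with them as with Laurent series, discarding every term in which some $x_i$ has a nonnegative exponent. Let $\delta_Z=(x_1\cdots x_c)^{-1}$. For $v$ tangent to $Z$, with normal part $A_v$,
\begin{equation}\label{eq:delta}
v(u\,\delta_Z)=\big(v(u)-u\tr A_v\big)\big|_Z\,\delta_Z .
\end{equation}
The terms of our two complexes are locally free. So their local hypercohomology sheaves in degree $c$ are the kernels of the first differentials on $\mathcal B_Z$:
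\begin{equation}\label{eq:P}
\begin{aligned}
P&:=\cH^c_Z(\fX^\bullet)=\{\phi\in\mathcal B_Z: v\phi=0\text{ for all Hamiltonian }v\},\\
P_E&:=\cH^c_Z(\wedge^\bullet E)=\{\phi\in\mathcal B_Z: v\phi=0\text{ for all }v\in E\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:unimodular}
Let $Z$ be a unimodular principal stratum of codimension $c$. If $c=2$, assume that $f$ is reduced. Then $\kappa$ is not onto on $\cH^c$ at a generic point of $Z$.
\end{proposition}

\begin{proof}
Suppose that it is onto at a generic point $p$. We work with germs at $p$, in the notation of Subsection \ref{ss:strata}.

\emph{Step 1: $P=P_E$.} The quotient $\mathcal C=\fX^\bullet/\wedge^\bullet E$ is acyclic outside $Z$. For $c=1$ it is zero there. For $c=2$ the manifold is $b$-symplectic outside $Z$, and Propositions \ref{prop:moser} and \ref{prop:product} apply. Hence $\cH^c_Z(\mathcal C)=\cH^c(\mathcal C)$, and there is an exact sequence
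\[
P_E\longrightarrow P\longrightarrow\cH^c(\mathcal C).
\]
The second map factors through $\cH^c(\fX^\bullet)\to\cH^c(\mathcal C)$, which is zero by assumption.

From now on we use only the $\cO_N$-module $M\subset\mathcal B_Z$ of polar parts \eqref{eq:tails} that do not depend on $S$. By Step 1, an element of $M$ killed by the Hamiltonian vector fields of $\pi_N$ is killed by $E_N$.

\emph{Step 2: sections of $E_N$ vanish on $Z_N$ and have nilpotent normal parts.} Since $Z$ is unimodular, \eqref{eq:traces} and \eqref{eq:delta} show that $u\,\delta_Z\in P$ for every function $u(t)$. So every $v\in E_N$ kills these elements. Taking $u=1$ in \eqref{eq:delta} gives $\tr A_v=0$. Taking $u=t_j$ then shows that $v$ vanishes on $Z_N$.

If $c=1$, then $A_v=0$. If $c=2$ and $A_v$ is not nilpotent at some point, its eigenvalues there are $\pm a\neq0$. By Lemma \ref{lem:node}, at nearby generic points of $Z_N$ we can write $D=\{x_1x_2=0\}$. There $E_N$ contains $x_1\partial_{x_1}$, whose normal part has trace one. This is a contradiction.

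\emph{Step 3: each element of $M$ is killed by every sufficiently long product of elements of $I$ and $E_N$.} Let $M_j\subset M$ be the submodule killed by $I^{j+1}$. Then $M=\bigcup M_j$, $IM_j\subseteq M_{j-1}$ and $E_NM_j\subseteq M_j$. The quotient $M_j/M_{j-1}$ is the module of sections of $\operatorname{Sym}^jL\otimes\det L$, where $L$ is the normal bundle of $Z_N$. A section $v$ of $E_N$ vanishes on $Z_N$, so it acts on this quotient through $A_v$. At each point the $A_v$ form a vector space of nilpotent matrices of size at most two, so they are multiples of a single matrix of square zero. Hence a product of $j+1$ sections of $E_N$ maps $M_j$ into $M_{j-1}$. The claim follows by induction on $j$.

\emph{Step 4: a contradiction.} Let $M'$ be the largest $\cO_N$-submodule of $M$ killed by $E_N$. By the Leibniz rule,
\begin{equation}\label{eq:kill}
v(g)\,M'=0\qquad\text{for all }v\in E_N,\ g\in\cO_N .
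\end{equation}
No nonzero function annihilates $M$, so $M'\neq M$. By Step 3 there is a $\phi\in M\setminus M'$ with $I\phi\subseteq M'$ and $E_N\phi\subseteq M'$. For $h\in\cO_N$ and $v\in E_N$ we have $v(h)\in I$, so
\[
v(h\phi)=v(h)\phi+h\,v\phi\in M'.
\]
In a frame $v_i$ of $E_N$, the Hamiltonian vector field of $g$ has the form $\sum\pi^{ij}v_i(g)\,v_j$ with $\pi^{ij}\in\cO_N$. By \eqref{eq:kill} it kills $h\phi$. By Step 1, $E_N$ kills $h\phi$ for every $h$. This says that $\phi\in M'$, a contradiction.
\end{proof}

\subsection{The comparison theorem}\label{ss:theorem}

We now allow $E$ to have any rank. Let $j:X\setminus D\to X$ be the inclusion. On $X\setminus D$ the complex $\fX^\bullet$ is the de Rham complex, so restriction gives a map $\fX^\bullet\to Rj_*\C$.

\begin{theorem}\label{thm:main}
For a holomorphic $E$-symplectic manifold $(X,E,\omega)$, the following are equivalent.
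\begin{enumerate}[(a)]
\item The map $\kappa$ identifies $E$-cohomology with Poisson cohomology on every open set.
\item The map $\kappa$ is onto on $\cH^1$ and $\cH^2$ outside an analytic subset of codimension at least three.
\item For every open set $U$, restriction identifies the Poisson cohomology of $U$ with $H^\bullet(U\setminus D,\C)$.
\item No nonzero isotropy algebra $\fh_p$ is unimodular.
\item $(X,E,\omega)$ is of product type.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:product} gives (e)$\Rightarrow$(a), and (a)$\Rightarrow$(b) follows by passing to stalks. Logarithmic forms along a normal crossing divisor compute the cohomology of its complement \cite{De}. With Proposition \ref{prop:product}, this gives (e)$\Rightarrow$(c).

(c)$\Rightarrow$(d). Suppose that $\fh_p$ is unimodular of dimension $d>0$. Split $X=S\times N$ near $p$, so that the leaf $S=S\times\{p\}$ lies in $D$. By \eqref{eq:delta}, the Hamiltonian vector fields of the coordinates on $S$ and on $N$ all kill $\delta_S$. So $\cH^d_S(\fX^\bullet)\neq0$, as in \eqref{eq:P}. But $Rj_*\C$ has no local cohomology along a closed subset of $D$. Hence (c) fails.

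(d)$\Rightarrow$(e). If $E$ has rank less than $\dim X$, then near a generic point $\pi$ is regular and degenerate, so its isotropy is nonzero and abelian. Hence $E$ has rank $\dim X$, and Proposition \ref{prop:nonunimodular} applies.

(b)$\Rightarrow$(e). If $E$ has rank less than $\dim X$, then near a generic point $E$ is the tangent sheaf of the symplectic foliation. A Poisson vector field transverse to the leaves then gives a class in $\cH^1$ outside the image of $\kappa$. So $E$ has rank $\dim X$. By Proposition \ref{prop:unimodular}, no principal stratum of codimension one is unimodular, and so $f$ is reduced by Proposition \ref{prop:nonunimodular}. Now Proposition \ref{prop:unimodular} also excludes unimodular strata of codimension two. Proposition \ref{prop:nonunimodular} gives (e).
\end{proof}

A symplectic form on any Lie algebroid $A$ defines a Poisson structure on the base, and the anchor defines a comparison map as before. Allowing anchors with a kernel gives no new examples.

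\begin{corollary}[\textbf{Symplectic Lie algebroids}]\label{cor:algebroid}
The comparison map of a holomorphic symplectic Lie algebroid $A$ is a quasi-isomorphism if and only if $A$ is the algebroid of an $E$-symplectic manifold of product type.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that a quasi-isomorphism forces the anchor to be generically injective. Work near a point where $\rho$ and $\pi$ have constant rank. The isomorphism on $\cH^0$ shows that the orbits of $A$ are the symplectic leaves. Surjectivity on $\cH^1$ then shows, as above, that these leaves are open. So $A$ is transitive there, and is locally the product of the tangent algebroid with a Lie algebra $\mathfrak g$. Its local cohomology is $H^\bullet(\mathfrak g)$, while the local Poisson cohomology is $\C$ in degree zero. The cohomology of a nonzero Lie algebra has Euler characteristic zero, so $\mathfrak g=0$.
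\end{proof}

\begin{example}\label{ex:cotangent}
Let $(B,E_B)$ be any $E$-manifold, and let $X$ be the total space of its $E$-cotangent bundle $E_B^*$. Let $E$ be generated by the vertical vector fields and the local lifts of sections of $E_B$. The differential of the tautological $E$-form of degree one is $E$-symplectic, and $\pi$ is the linear Poisson structure dual to $E_B$. If $E_B$ comes from a free divisor, then $D$ is the preimage of that divisor. If $B$ is a $c$-manifold, then $\pi$ has the form \eqref{eq:model} in cotangent coordinates. By Theorem \ref{thm:main}, $\kappa$ is a quasi-isomorphism only in this case. For the discriminant of polynomials of degree at least three, for instance, the proof gives infinitesimal Poisson deformations along a stratum of codimension two that come from no $E$-form.
\end{example}

\subsection{Real manifolds}

In this subsection the cohomologies are those of smooth sections, as in \cite{MS}. The sheaves involved are fine, so $\kappa$ is again a quasi-isomorphism exactly when it induces an isomorphism on every open set.

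\begin{corollary}[\textbf{Smooth $c$-symplectic manifolds}]\label{cor:smooth}
On a smooth $c$-symplectic manifold, $\kappa$ is a quasi-isomorphism if and only if all double residues vanish.
\end{corollary}

\begin{proof}
Propositions \ref{prop:moser} and \ref{prop:product} give one direction. Lemmas \ref{lem:residue} and \ref{lem:top} give the other.
\end{proof}

In that case the Mazzeo--Melrose formula of \cite{MS} computes the Poisson cohomology.

Let $E$ be real-analytic, of rank equal to the dimension of the manifold. We say that $E$ has \textbf{real strata} if, at every point, the real points are Zariski dense in each principal stratum of the complexified germ. This holds for $b^k$-manifolds, for $c$-manifolds, and for free arrangements of real hyperplanes.

\begin{corollary}[\textbf{Real-analytic $E$-symplectic manifolds}]\label{cor:real}
On a real-analytic $E$-symplectic manifold with real strata, the smooth comparison map is a quasi-isomorphism if and only if the manifold is of product type.
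\end{corollary}

\begin{proof}
Suppose that it is a quasi-isomorphism. By Lemma \ref{lem:top}, no real point has a nonzero unimodular isotropy algebra. Each principal stratum of a complexified germ contains real points that are generic in it, so none is unimodular. By Proposition \ref{prop:nonunimodular}, the complexified germ is of product type. Each branch of its degeneracy locus has Zariski dense real points, so it is invariant under conjugation. Hence the real germ is $c$-symplectic with vanishing double residues, and Proposition \ref{prop:moser} applies. The converse is Proposition \ref{prop:product}.
\end{proof}

\begin{remark}
Some hypothesis on real points is needed. The real part of $w\,\partial_w\wedge\partial_z$ on $\C^2=\mathbb R^4$ is $E$-symplectic of elliptic type. It degenerates in real codimension two, so it is not of the real form \eqref{eq:model}. Still, the proof of Proposition \ref{prop:product}, with complex coefficients and contractions with $dz$ and $d\bar z$, shows that its smooth comparison map is a quasi-isomorphism. For the elliptic example of \cite{MS}, on the other hand, the isotropy at the origin is abelian, and Lemma \ref{lem:top} recovers the extra class $\partial_x\wedge\partial_y$.
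\end{remark}

\end{document}
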